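# Joint positivity of the nucleon spin densities in momentum and impact-parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark spin densities described by transverse-momentum dependent distributions (TMDs) and by generalized parton distributions (GPDs) are studied for light-cone wave functions with arbitrary Fock content. We determine in closed form the joint range of their nine T-even multipole strengths. It is given by the known positivity bounds together with two new inequalities that involve both TMDs and GPDs, and it is already filled by three-quark states. Optimal bounds linking the worm-gear functions to the GPDs $E$ and $\bar E_T$, and pretzelosity to $\tilde H_T$, follow.

*Keywords:* parton correlation functions; light-cone wave functions; positivity bounds.

## 1. Introduction

The spin of a quark in the nucleon is correlated with its transverse position and with its transverse momentum. The first correlation is described by GPDs at zero skewness [1,2], the second by TMDs [3]. The two families share the collinear distributions $f_1$, $g_1$ and $h_1$, and it is an old question how much further they constrain each other.

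Most work on this question concerns equalities. For a light-cone constituent quark model, Pasquini, Boffi and Schweitzer [4] gave the relation

$$
\int d^2\mathbf k\;h_{1T}^\perp(x,k^2)=\frac{C}{(1-x)^2}\,\tilde H_T(x,0,0) \tag{1}
$$

with $C=2$. The scalar diquark model has $C=3$ [5], and a Gaussian quark–diquark model has $C=2$ [6]. The analyses of Refs. [7,8] indicate that no equality of this kind is model independent. The lensing relation between the Sivers function and $E$ also needs restrictive assumptions [9].

Model-independent inequalities are known within each family. The Soffer bound [10] was extended to TMDs by Bacchetta, Boglione, Henneman and Mulders [11]. It was extended to impact-parameter densities by Diehl and Hägler [2], following Refs. [12]. Apart from the uncertainty relation between the two widths, we know of no model-independent bound that couples the families.

We show here that such bounds exist, and we find all of them for the T-even multipole strengths of the densities. The only assumption is the overlap representation in terms of light-cone wave functions (LCWFs) [13], with any number of partons. One consequence is the optimal inequality

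$$
\left[\int d^2\mathbf k\,\frac kM\,g_{1T}-\frac1{2M}\int_0^\infty\! d\Delta\,E(x,0,-\Delta^2)\right]^2\le 2(f_1-g_1)\left[f_1+g_1+\sqrt{(f_1+g_1)^2-4h_1^2}\right]. \tag{2}
$$

The bounds of Refs. [2,11] give $4(f_1^2-g_1^2)$ on the right-hand side. This is weaker whenever $h_1\neq0$, by up to a factor of 2.

The densities are introduced in Sect. 2, and Sect. 3 relates the direction of $\mathbf k$ to that of $\mathbf b$. The joint range is derived in Sect. 4. Its consequences, including a replacement for Eq. (1), are given in Sect. 5.

## 2. Spin densities and light-cone amplitudes

We fix a flavour and a momentum fraction $0<x<1$. The quark and nucleon polarizations are $\vec s=(\mathbf s,\lambda)$ and $\vec S=(\mathbf S,\Lambda)$. With the conventions of Refs. [2,4], and $\bar E_T=E_T+2\tilde H_T$, the two densities are

$$
\begin{aligned}
2\rho(\mathbf b)={}&H+\lambda\Lambda\tilde H+\mathbf s\cdot\mathbf S\Big(H_T-\frac{\Delta_b\tilde H_T}{4M^2}\Big)-\frac{\epsilon^{ij}b^j}{M}\big(S^iE'+s^i\bar E_T'\big)\\
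&+s^i(2b^ib^j-b^2\delta^{ij})S^j\,\frac{\tilde H_T''}{M^2},
\end{aligned}\tag{3}
$$

$$
\begin{aligned}
2\tilde\rho(\mathbf k)={}&f_1+\lambda\Lambda g_{1L}+\mathbf s\cdot\mathbf S\,h_1+\frac{\epsilon^{ij}k^j}{M}\big(S^if_{1T}^\perp+s^ih_1^\perp\big)\\
&+\frac{k^i}{M}\big(\lambda S^ig_{1T}+\Lambda s^ih_{1L}^\perp\big)+s^i(2k^ik^j-k^2\delta^{ij})S^j\,\frac{h_{1T}^\perp}{2M^2}.
\end{aligned}\tag{4}
$$

Primes denote derivatives with respect to $b^2$.

The *strength* of a multipole is the integral over the plane of the coefficient of its angular structure. The monopole strengths are $f_1(x)$, $g_1(x)$ and $h_1(x)$ in both spaces. For the four dipole TMDs $F$ and for pretzelosity the strengths are [14]

$$
F^{(1/2)}=\int d^2\mathbf k\,\frac kM\,F,\qquad h_{1T}^{\perp(1)}=\int d^2\mathbf k\,\frac{k^2}{2M^2}\,h_{1T}^\perp . \tag{5}
$$

Their counterparts in impact-parameter space are

$$
\begin{aligned}
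\mathcal E&=-\int d^2\mathbf b\,\frac bM\,E'=\frac1{2M}\int_0^\infty d\Delta\,E(x,0,-\Delta^2),\\
\mathcal Q&=\int d^2\mathbf b\,\frac{b^2}{M^2}\,\tilde H_T''=\frac1{4M^2}\int_{-\infty}^0dt\,\tilde H_T(x,0,t),
\end{aligned}\tag{6}
$$

and $\mathcal E_T$, defined like $\mathcal E$ with $E\to\bar E_T$. The $\mathbf b$ integrals converge by positivity and serve as the definitions. The second forms follow by partial integration when they converge absolutely.

We describe the spectators by the variables $z_i=x_i/(1-x)$ and $\mathbf k_i+z_i\mathbf k$. The label $X$ collects these variables, the Fock sector and all discrete quantum numbers. The LCWFs then form a $2\times2$ matrix $\psi_{\lambda\Lambda}(\mathbf k,X)$ in the quark and nucleon helicities.

A momentum transfer $\boldsymbol\Delta$ at zero skewness shifts $\mathbf k$ by $(1-x)\boldsymbol\Delta$ and leaves $X$ unchanged. Hence $\mathbf b=(1-x)\mathbf r$, where $\mathbf r$ is conjugate to $\mathbf k$. The overlap representation [13,14] becomes

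$$
\tilde\rho(\mathbf k)=\frac14\sum_X\mathrm{tr}\big[\psi^\dagger(1+\vec s\cdot\vec\sigma)\,\psi\,(1+\vec S\cdot\vec\sigma)\big]. \tag{7}
$$

The density $\rho(\mathbf b)$ is the same expression with $\psi$ replaced by $(1-x)^{-1}\int\frac{d^2\mathbf k}{2\pi}e^{i\mathbf k\cdot\mathbf r}\psi$.

We regard each $\psi_{\lambda\Lambda}$ as a vector in the Hilbert space of functions of $(\mathbf k,X)$, with a scalar product antilinear in its first argument. On this space act the unitary operators

$$
U=e^{i\phi_k},\qquad V=-i\,e^{i\phi_b},
$$

which are multiplications in momentum and in position space, respectively. The traces in Eq. (7) give

$$
\begin{aligned}
&f_1\pm g_1=\|\psi_{+\pm}\|^2+\|\psi_{-\mp}\|^2,\qquad h_1=\mathrm{Re}\langle\psi_{++},\psi_{--}\rangle,\\
&h_{1T}^{\perp(1)}=\mathrm{Re}\langle\psi_{-+},U^2\psi_{+-}\rangle,\qquad \mathcal Q=-\mathrm{Re}\langle\psi_{-+},V^2\psi_{+-}\rangle,\\
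&g_{1T}^{(1/2)}+if_{1T}^{\perp(1/2)}=\langle\psi_{++},U\psi_{+-}\rangle-\langle\psi_{--},U^\dagger\psi_{-+}\rangle,\\
&-h_{1L}^{\perp(1/2)}+ih_1^{\perp(1/2)}=\langle\psi_{--},U\psi_{+-}\rangle-\langle\psi_{++},U^\dagger\psi_{-+}\rangle,\\
&\mathcal E=\langle\psi_{++},V\psi_{+-}\rangle+\langle\psi_{--},V^\dagger\psi_{-+}\rangle,\\
&\mathcal E_T=\langle\psi_{--},V\psi_{+-}\rangle+\langle\psi_{++},V^\dagger\psi_{-+}\rangle .
\end{aligned}\tag{8}
$$

The last two expressions are real. Their imaginary parts would be the strengths of $\lambda\,\mathbf S\cdot\mathbf b$ and $\Lambda\,\mathbf s\cdot\mathbf b$, which are absent from Eq. (3).

For $\eta=\pm$ we define

$$
u_\eta=\psi_{++}+\eta\psi_{--},\qquad v_\eta=U\psi_{+-}-\eta U^\dagger\psi_{-+},\qquad w_\eta=V\psi_{+-}+\eta V^\dagger\psi_{-+}. \tag{9}
$$

Then $\|u_\eta\|^2=m_\eta$, $\|v_\eta\|^2=p_\eta$, $\|w_\eta\|^2=q_\eta$, $\langle u_\eta,v_\eta\rangle=a_\eta+id_\eta$ and $\langle u_\eta,w_\eta\rangle=e_\eta$, where

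$$
\begin{aligned}
m_\eta&=f_1+g_1+2\eta h_1, & a_\eta&=g_{1T}^{(1/2)}-\eta\,h_{1L}^{\perp(1/2)},\\
p_\eta&=f_1-g_1-2\eta h_{1T}^{\perp(1)}, & d_\eta&=f_{1T}^{\perp(1/2)}+\eta\,h_1^{\perp(1/2)},\\
q_\eta&=f_1-g_1-2\eta\mathcal Q, & e_\eta&=\mathcal E+\eta\,\mathcal E_T .
\end{aligned}\tag{10}
$$

The Schwarz inequality gives the integrated form of the bounds of Refs. [11] and [2]:

$$
m_\eta,\,p_\eta,\,q_\eta\ge0,\qquad a_\eta^2+d_\eta^2\le m_\eta p_\eta,\qquad e_\eta^2\le m_\eta q_\eta . \tag{11}
$$

Those bounds imply nothing more about the strengths. Indeed, any numbers obeying Eq. (11), multiplied by a common radial profile, define densities that satisfy them pointwise. Further constraints can only come from the relation between $v_\eta$ and $w_\eta$.

## 3. Directions of transverse momentum and impact parameter

With $y_1=-U^\dagger\psi_{-+}$ and $y_2=U\psi_{+-}$ we have

$$
v_\eta=y_2+\eta y_1,\qquad w_\eta=Z_2y_2+\eta Z_1y_1,\qquad Z_1=-V^\dagger U,\quad Z_2=VU^\dagger . \tag{12}
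$$

The operators $Z_{1,2}$ commute with rotations and dilatations of the plane. We therefore expand in the complete orthonormal set $k^{-1+i\nu}e^{ij\phi_k}/2\pi$, with $j\in\mathbb Z$ and $\nu\in\mathbb R$.

By the classical Mellin transform of the Bessel function [15], the Fourier transform of such a mode is $\gamma_j\,r^{-1-i\nu}e^{ij\phi_b}/2\pi$, with

$$
\gamma_j=i^{|j|}\,2^{i\nu}\,\frac{\Gamma\big(\frac{|j|+1+i\nu}2\big)}{\Gamma\big(\frac{|j|+1-i\nu}2\big)} . \tag{13}
$$

The operator $U$ raises $j$ by one unit. The operator $V$ does the same with the factor $-i\gamma_j/\gamma_{j+1}$. Thus $Z_1=-i\gamma_{j+1}/\gamma_j$ and $Z_2=-i\gamma_{j-1}/\gamma_j$ are diagonal. Explicitly,

$$
Z_1=Z_2=e^{i\theta_0}\quad(j=0),\qquad Z_1=e^{i\theta_j},\quad Z_2=e^{i(\pi-\theta_{j-1})}\quad(j\ge1), \tag{14}
$$

where $\theta_n(\nu)=2\,\mathrm{Im}\big[\ln\Gamma(\tfrac{n+2+i\nu}2)-\ln\Gamma(\tfrac{n+1+i\nu}2)\big]$. Changing the sign of $j$ interchanges $Z_1$ and $Z_2$. Changing the sign of $\nu$ conjugates them.

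The integral representation of the digamma function gives

$$
\frac{d\theta_n}{d\nu}=2\int_0^\infty d\tau\,\frac{e^{-n\tau}\cos\nu\tau}{e^\tau+1},\qquad\theta_n(0)=0 .
$$

For $\nu>0$ it follows that

$$
\begin{aligned}
\theta_n&=\int_0^\infty d\tau\,\frac{2e^{-n\tau}}{\tau(e^\tau+1)}\sin\nu\tau,\\
\theta_n-\theta_{n+1}&=\int_0^\infty d\tau\;2e^{-(n+1)\tau}\,\frac{\tanh(\tau/2)}{\tau}\sin\nu\tau,\\
\frac\pi2-\theta_0&=\int_0^\infty d\tau\,\frac{\tanh(\tau/2)}{\tau}\sin\nu\tau .
\end{aligned}\tag{15}
$$

In each line $\sin\nu\tau$ multiplies a positive function that decreases to zero. The integrals over successive half-periods therefore alternate in sign and decrease in size, so that

$$
0\le\theta_{n+1}\le\theta_n\le\frac\pi2 . \tag{16}
$$

The first half-period also gives $\pi/2-\theta_0\le1/\nu$.

As a result, in every mode one can write

$$
Z_1=e^{i(\alpha-\beta)},\qquad Z_2=e^{i(\alpha+\beta)},\qquad 0\le\cos\alpha\le\cos\beta . \tag{17}
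$$

For $j=0$, take $\alpha=\theta_0$ and $\beta=0$. For $j\ge1$ and $\nu\ge0$, take

$$
\alpha=\tfrac12(\pi-\theta_{j-1}+\theta_j),\qquad\beta=\tfrac12(\pi-\theta_{j-1}-\theta_j),
$$

so that $0\le\beta\le\alpha\le\pi/2$ by Eq. (16). The remaining cases only change the signs of $\alpha$ and $\beta$. Equation (17) is the source of all the new bounds.

## 4. Joint positivity of TMDs and GPDs

Let $Y=p_+-q_+=q_--p_-=2\big(\mathcal Q-h_{1T}^{\perp(1)}\big)$, and

$$
c_\eta^{\max,\min}=\frac1{m_\eta}\left[a_\eta e_\eta\pm\sqrt{(m_\eta p_\eta-a_\eta^2-d_\eta^2)(m_\eta q_\eta-e_\eta^2)}\right]. \tag{18}
$$

For $m_\eta=0$ we set $c_\eta^{\max,\min}=\pm\sqrt{p_\eta q_\eta}$. The main result is the following.

*(i) For every LCWF, the strengths obey Eq. (11) and the two inequalities*

$$
p_\eta+q_\eta-2c_\eta^{\min}+2c_{-\eta}^{\max}\;\ge\;\sqrt{Y^2+4\big(c_{-\eta}^{\max}\big)^2},\qquad\eta=\pm . \tag{19}
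$$

*(ii) For $d_\pm=0$, Eqs. (11) and (19) define exactly the closure of the set of values*

$$
\big(f_1,\;g_1,\;h_1,\;g_{1T}^{(1/2)},\;h_{1L}^{\perp(1/2)},\;h_{1T}^{\perp(1)},\;\mathcal E,\;\mathcal E_T,\;\mathcal Q\big)
$$

*generated by three-quark LCWFs that respect $J_z$ conservation, parity, time reversal, isospin and the Pauli principle. Every interior point is attained.*

Setting $d_\pm=0$ only weakens Eqs. (11) and (19). The set in (ii) is therefore also the range of these nine quantities for arbitrary Fock content, with the T-odd functions left unspecified.

### Necessity

Define $c_\eta=\mathrm{Re}\langle v_\eta,w_\eta\rangle$ and $R_\eta=\sqrt{Y^2+4c_\eta^2}$. We first prove

$$
p_\eta+q_\eta-2(c_\eta-c_{-\eta})\ge R_{-\eta}. \tag{20}
$$

Since $c_\eta^2\le p_\eta q_\eta$ and $Y^2=(p_\eta-q_\eta)^2$, we have $R_\eta\le p_\eta+q_\eta$. The triangle inequality gives $R_{-\eta}\le R_\eta+2|c_+-c_-|$. Hence Eq. (20) is automatic when $c_\eta\le c_{-\eta}$.

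Now consider the contribution of a single mode $(j,\nu,X)$, in which $y_1$ and $y_2$ are complex numbers. The relation $p_++p_-=q_++q_-$ holds mode by mode, and so do the remarks just made. With $T=4\,\mathrm{Re}(e^{i\beta}y_1^*y_2)$, Eqs. (12) and (17) give

$$
(p_++q_+)-(p_-+q_-)=2T\cos\beta,\qquad c_+-c_-=T\cos\alpha . \tag{21}
$$

If $c_\eta>c_{-\eta}$, then $\eta T>0$ because $\cos\alpha\ge0$. Using $\cos\alpha\le\cos\beta$ we obtain

$$
p_\eta+q_\eta-2(c_\eta-c_{-\eta})\;\ge\;p_\eta+q_\eta-2\eta T\cos\beta\;=\;p_{-\eta}+q_{-\eta}\;\ge\;R_{-\eta}.
$$

Thus Eq. (20) holds in every mode. Its left-hand side is additive over modes, and its right-hand side is the length of the additive vector $(Y,2c_{-\eta})$. It therefore holds for the whole wave function.

Next, split $v_\eta$ and $w_\eta$ into parts parallel and orthogonal to $u_\eta$. The parallel parts contribute $a_\eta e_\eta/m_\eta$ to $c_\eta$. The orthogonal parts have squared norms $p_\eta-(a_\eta^2+d_\eta^2)/m_\eta$ and $q_\eta-e_\eta^2/m_\eta$. Hence $c_\eta^{\min}\le c_\eta\le c_\eta^{\max}$, which also holds trivially for $m_\eta=0$.

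The difference between the two sides of Eq. (20) decreases with $c_\eta$ and does not decrease with $c_{-\eta}$. Replacing these by $c_\eta^{\min}$ and $c_{-\eta}^{\max}$ gives Eq. (19).

### Sufficiency

Take numbers obeying Eqs. (11) and (19) with $d_\pm=0$. For $c_\eta\in[c_\eta^{\min},c_\eta^{\max}]$ the matrix

$$
G_\eta=\begin{pmatrix}m_\eta&a_\eta&e_\eta\\a_\eta&p_\eta&c_\eta\\e_\eta&c_\eta&q_\eta\end{pmatrix}
$$

is positive semidefinite, as its Schur complement shows. In particular $c_\eta^2\le p_\eta q_\eta$.

If the two intervals meet, choose $c_+=c_-$. Otherwise choose their two nearest endpoints. In either case both inequalities (20) hold, each being automatic or identical to Eq. (19). We assume $c_+\ge c_-$; the other case follows by interchanging the labels $\pm$.

We use the real radial functions $f(k)\propto k^{-1}\chi(L^{-1}\ln k)\cos(\nu_0\ln k)$, with $k$ in units of $M$ and $\chi$ smooth and compactly supported. Their spectrum concentrates at $\nu=0$ when $\nu_0=0$ and $L\to\infty$. It moves to $|\nu|=\infty$ when $\nu_0\to\infty$ at fixed $L$. Take $v_\pm$ to be real multiples of $f(k)e^{ij\phi_k}$. Equation (14) then provides three limiting configurations:

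| | Mode | Limit | Contribution |
|---|---|---|---|
| I | $j=0,\ \nu\to0$ | $w_\eta=v_\eta$ | $p_+=q_+=c_+=N$, choosing $v_-=0$ |
| II | $j=1,\ \nu\to0$ | $w_\eta=-v_{-\eta}$ | $p_\eta=q_{-\eta}=\mu_\eta^2,\quad c_\pm=-\mu_+\mu_-$ |
| III | $j=0,\ \lvert\nu\rvert\to\infty$ | $\cos\theta_0=0$ | $p_\eta=q_\eta=N_\eta,\quad c_\pm=0$ |

Here $N,N_\pm\ge0$ and the real numbers $\mu_\pm$ are arbitrary. The contributions add when they are attached to orthogonal spectator states. The prescribed $p_\eta$, $q_\eta$ and $c_\eta$ are reproduced by

$$
\begin{gathered}
\mu_+^2-\mu_-^2=Y,\qquad\mu_+\mu_-=-c_-,\qquad N=c_+-c_-,\\
N_+=\tfrac12(p_++q_+-R_-)-N,\qquad N_-=\tfrac12(p_-+q_--R_-),
\end{gathered}\tag{22}
$$

where we used $\mu_+^2+\mu_-^2=R_-$. The weight $N_-$ is non-negative because $c_-^2\le p_-q_-$. The condition $N_+\ge0$ is precisely Eq. (20).

Since $G_\eta\ge0$, there are real numbers $\xi_\eta$, $\zeta_\eta$ and $m_\eta^\perp\ge0$ such that

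$$
a_\eta=\xi_\eta p_\eta+\zeta_\eta c_\eta,\qquad e_\eta=\xi_\eta c_\eta+\zeta_\eta q_\eta,\qquad m_\eta=\xi_\eta a_\eta+\zeta_\eta e_\eta+m_\eta^\perp .
$$

We set $u_\eta=\xi_\eta v_\eta+\zeta_\eta w_\eta+u_\eta^\perp$. Here $u_\eta^\perp$ is a real $j=0$ function of squared norm $m_\eta^\perp$, attached to a further spectator state. Equation (9) now defines all four $\psi_{\lambda\Lambda}$, and all nine strengths converge to the prescribed values.

It remains to impose the symmetries on this amplitude.

- **Angular momentum.** In the sector $j$, the amplitudes $\psi_{\pm\pm}$, $\psi_{-+}$ and $\psi_{+-}$ have orbital angular momentum $j$, $j+1$ and $j-1$. Thus $J_z$ is conserved if the spectators carry $J_z=-j$. We take two quarks in a real transverse S wave, with helicities $(+,-)$ for $j=0$ and $(-,-)$ for $j=1$.
- **Time reversal.** The operators $Z_{1,2}$ preserve real radial functions, because $Z_{1,2}(-\nu)=Z_{1,2}(\nu)^*$. All radial functions are therefore real, as time reversal requires [16], and $d_\pm=0$.
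- **Parity.** We add, with equal weight, the mirror image $\sigma_2\psi(k_x,-k_y)\sigma_2$ attached to the mirror spectator states. By Eq. (8) it has the same nine strengths.
- **Isospin and statistics.** We give the spectator states disjoint supports in $z_2<1/2$, chosen so that neither spectator has a momentum fraction close to $x$. The active quark is confined to a narrow interval around $x$. We couple the pair to isospin 1, which allows either active flavour. We then couple the three quarks to a colour singlet of isospin $1/2$ and antisymmetrize. No exchange term contributes at $x$, and the longitudinal profile can be adjusted to give any value of $f_1(x)$.

The values generated in this way form a convex set, since further orthogonal spectator states are always available. A convex set contains the interior of its closure. This completes the proof of (ii).

## 5. Results for the dipole and quadrupole distortions

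The dipole bounds are obtained most easily from Eq. (17). For real $A$ and $B$, in each mode,

$$
\begin{aligned}
|Av_\eta+Bw_\eta|^2&\le\big(|A+BZ_1|^2+|A+BZ_2|^2\big)\big(|y_1|^2+|y_2|^2\big)\\
&=2\big(A^2+B^2+2AB\cos\alpha\cos\beta\big)\big(|y_1|^2+|y_2|^2\big).
\end{aligned}
$$

We sum over modes, use $\|y_1\|^2+\|y_2\|^2=f_1-g_1$, and take the scalar product with $u_\eta$. This gives

$$
(Aa_\eta+Be_\eta)^2\le2(A^2+B^2)(f_1-g_1)\,m_\eta\qquad\text{for }AB\le0 . \tag{23}
$$

With $A=a_\eta$ and $B=e_\eta$ one finds that, *whenever the two brackets on the left have opposite signs*,

$$
\big[g_{1T}^{(1/2)}-\eta h_{1L}^{\perp(1/2)}\big]^2+\big[\mathcal E+\eta\mathcal E_T\big]^2\le2(f_1-g_1)(f_1+g_1+2\eta h_1). \tag{24}
$$

The known bounds allow each square separately to reach the right-hand side. Equation (24) is optimal, as configuration III with $v_{-\eta}=0$ shows. It also gives a sign rule: a maximal worm-gear distortion in momentum space forbids a distortion of the opposite sign in position space.

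As an example, take

$$
g_1=0,\qquad h_1=-h_{1T}^{\perp(1)}=-\mathcal Q=\tfrac12f_1,\qquad g_{1T}^{(1/2)}=-h_{1L}^{\perp(1/2)}=f_1,\qquad\mathcal E=\mathcal E_T=\pm f_1 .
$$

Both signs satisfy Eq. (11). The upper sign is approached by configuration I, whereas the lower sign violates Eq. (24) by a factor of 2.

With $A=-B=1$, Eq. (23) gives $|a_\eta-e_\eta|\le2\sqrt{(f_1-g_1)m_\eta}$. Adding and subtracting the two values of $\eta$ yields

$$
\max\Big\{\big|g_{1T}^{(1/2)}-\mathcal E\big|,\ \big|h_{1L}^{\perp(1/2)}+\mathcal E_T\big|\Big\}\le\sqrt{f_1-g_1}\,\big(\sqrt{m_+}+\sqrt{m_-}\big). \tag{25}
$$

The square of the first bound is Eq. (2). Each bound is approached, for all allowed $f_1$, $g_1$ and $h_1$, by configuration II with $\mu_+=\mu_-$ and $u_\eta$ a real multiple of $v_\eta$.

By contrast, Eq. (11) admits $p_\eta=q_\eta\propto m_\eta$ with $a_\eta=-e_\eta=\sqrt{m_\eta p_\eta}$. This gives $(g_{1T}^{(1/2)}-\mathcal E)^2=4(f_1^2-g_1^2)$ for every $h_1$, the value quoted in Sect. 1.

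We turn to the quadrupoles. From Eqs. (8) and (12),

$$
h_{1T}^{\perp(1)}=-\mathrm{Re}\langle y_1,y_2\rangle,\qquad\mathcal Q=-\mathrm{Re}\langle Z_1y_1,Z_2y_2\rangle .
$$

The sector $j=0$ drops out of the difference, because $Z_1=Z_2$ there. In any other sector the difference is at most $2|y_1||y_2|$ per mode. Moreover, one of the two amplitudes then has $|L_z|=|j|+1\ge2$, where $L_z$ is the orbital angular momentum of the quark relative to the spectators.

Let $P_2$ be the part of $f_1-g_1=\|\psi_{+-}\|^2+\|\psi_{-+}\|^2$ carried by waves with $|L_z|\ge2$. For $P_2\le(f_1-g_1)/2$ the Schwarz inequality gives

$$
\left|\,h_{1T}^{\perp(1)}(x)-\frac1{4M^2}\int_{-\infty}^0dt\,\tilde H_T(x,0,t)\right|\le2\sqrt{P_2\,(f_1-g_1-P_2)} . \tag{26}
$$

Equality is approached by configuration II with $\|y_1\|^2=P_2$.

The vanishing of the left-hand side was found earlier in particular spectator models [5,6]. Equation (26) shows that it holds for every wave function built from S and P waves, whatever the radial dependence and the number of partons. It also gives the largest possible violation by higher waves.

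The coefficient in Eq. (1), on the other hand, depends on the radial shape, in line with the observation of Ref. [8] that the two sides weight the wave function differently. Take a scalar spectator with $\psi_{+-}=-\psi_{-+}^*=(k_x-ik_y)\,\varphi(\tau)$, where $\tau=k^2$ and $\varphi$ is real with $\tau\varphi^2\to0$ at both ends.

We insert the weights $2M^2/k^2$ and $M^2b^2/2$ in the second line of Eq. (8), and use $(\partial_{k_x}+i\partial_{k_y})\psi_{+-}=2\,d(\tau\varphi)/d\tau$. This gives

$$
\int d^2\mathbf k\,h_{1T}^\perp=-2\pi M^2\!\int\! d\tau\,\varphi^2,\qquad\frac{\tilde H_T(x,0,0)}{(1-x)^2}=-2\pi M^2\!\int\! d\tau\,\tau^2\Big(\frac{d\varphi}{d\tau}\Big)^2 . \tag{27}
$$

Hardy's inequality [17] then implies $0<C<4$. For $\varphi=(\tau+\tau_0)^{-n}$ one finds $C=2+1/n$, which joins the value 3 of Ref. [5] to the Gaussian value 2 of Ref. [6]. The three-quark model of Ref. [4] has components with $j\ne0$, so it is covered by Eqs. (19) and (26) but not by Eq. (27).

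We end with the range of validity. The proof of Eq. (19) applies unchanged to sums over flavours and to integrals over $x$ with non-negative weights. The T-odd functions are included to the extent that rescattering can be absorbed into complex amplitudes [18], and we do not claim that Eq. (19) is sufficient when $d_\eta\ne0$. Statement (ii) concerns the strengths, not the full dependence on $k$ and $b$, and it imposes no equation of motion on the wave function. Like the bounds of Refs. [2,10,11], the results hold at the level of the overlap representation and need not survive ultraviolet subtractions in every renormalization scheme [19].
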